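\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\MVP}{\mathrm{MVP}}
\newcommand{\MVNP}{\mathrm{MVNP}}
\newcommand{\coeff}{\mathrm{Coeff}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\mon}{\mathfrak{m}}

\title{A Short Proof of the Strongly Exponential Separation Between Monotone $\VP$ and Monotone $\VNP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Srinivasan's theorem (2019) that monotone $\VNP$ contains explicit $n$-variate multilinear polynomials whose monotone algebraic circuits have size $2^{\Omega(n)}$. We construct a polynomial in monotone $\VNP$ that has almost all of its weight on a large Sidon set, and show by induction on the circuit size that this makes it hard. The proof needs no expander graphs, tail bounds or balanced decompositions.
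\end{abstract}

\section{Introduction}

This paper concerns the monotone version of Valiant's $\VP$ vs.\ $\VNP$ question~\cite{Valiant}. A \emph{monotone algebraic circuit} starts from variables and non-negative real constants and applies sum and product gates of fan-in two. We take its size to be the number of these gates.\footnote{The other usual conventions, such as counting wires or allowing constants on wires, do not affect a bound of the form $2^{\Omega(n)}$.} The class $\MVP$ consists of the sequences of polynomials that have polynomially bounded degree and monotone circuits of polynomial size. A sequence $(P_n)_{n\geq 1}$ is in $\MVNP$ if
\[
P_n(x_1,\ldots,x_n) = \sum_{y\in\{0,1\}^r} Q_n(x_1,\ldots,x_n,y_1,\ldots,y_r)
\]
for some $r\leq n^{O(1)}$ and some sequence $(Q_n)_{n\geq 1}$ in $\MVP$.

Exponential lower bounds for monotone circuits go back to Schnorr~\cite{Schnorr}, Valiant~\cite{Valiantnegation} and Jerrum and Snir~\cite{JerrumSnir}. Strongly exponential ones, of the form $2^{\Omega(n)}$, are also known (see~\cite{gashkov-sergeev,RazYehudayoff}), and some have short proofs~\cite{CKR,CDGM}. Most of these arguments look only at the \emph{support} of the polynomial, that is, the set of monomials that occur in it. Yehudayoff~\cite{amir} observed that such an argument cannot separate $\MVP$ from $\MVNP$, because $P_n$ above has the same support as the easy polynomial $Q_n(x,1,\ldots,1)$. By taking the coefficients into account, he separated the two classes with a lower bound of $\exp(\tilde{\Omega}(\sqrt{n}))$. Srinivasan~\cite{Srinivasan} then made the separation strongly exponential.

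\begin{theorem}[Srinivasan~\cite{Srinivasan}]
\label{thm:mainintro}
The class $\MVNP$ contains an explicit sequence $(P_n(x_1,\ldots,x_n))_{n\geq 1}$ of multilinear polynomials that require monotone algebraic circuits of size $2^{\Omega(n)}$.
\end{theorem}

The proof in~\cite{Srinivasan}, which is the only earlier one we know of, defines its polynomial from an explicit expander graph. It decomposes a circuit into balanced products using a lemma of Raz and Yehudayoff~\cite{RazYehudayoff}, and tests each product against a random induced matching, by way of tail bounds and a conditional second moment calculation.

We give a proof of Theorem~\ref{thm:mainintro} that uses none of these tools and relies on no outside result. Our polynomial is different from the one in~\cite{Srinivasan}. It is explicit in both of the usual senses: each of its coefficients, and also a monotone formula for $Q_n$, can be computed in time polynomial in $n$.

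\subsection{Proof Outline}

\paragraph{High level idea.} A set $\mc{S}\subseteq \N^n$ is a \emph{Sidon set} if for all $u,v,u',v'\in\mc{S}$,
\[
u+v = u'+v' \quad\Longrightarrow\quad u\in\{u',v'\}.
\]
Building on Schnorr's work~\cite{Schnorr}, Gashkov~\cite{Gashkov} showed that a polynomial whose exponent vectors form a Sidon set $\mc{S}$ needs $\Omega(|\mc{S}|)$ monotone gates (see also Gashkov and Sergeev~\cite{gashkov-sergeev}, and the short proof of Jukna~\cite{Jukna}). By Yehudayoff's observation, no polynomial in $\MVNP$ has an exponentially large Sidon set as its support. We show that a polynomial in $\MVNP$ can nevertheless have \emph{almost all of its weight} on such a set, and that the classical lower bound survives this relaxation.

\paragraph{Detailed outline.} Our Sidon set is a parabola, as in the construction of Erd\H{o}s and Tur\'an~\cite{ErdosTuran}. It consists of the binary encodings of pairs $(A,A^2)$, where $A$ is a univariate integer polynomial. Monomials on the parabola get coefficient $1$, and all others pay an exponential penalty. Such penalties are available in $\MVNP$ because the sum of a monomial over the Boolean cube is $2^k$, where $k$ is the number of variables missing from the monomial. The polynomials of~\cite{amir,Srinivasan} also get their coefficients from auxiliary bits shared between the factors of a product. We use this device to count the satisfied members of an arbitrary list of conjunctions.

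For the lower bound, call a polynomial \emph{spread} if each monomial carries less than half of its total weight. We remove the gates of the circuit one at a time, as in the standard decomposition arguments~\cite{Valiantnegation,RazYehudayoff}, but we always choose the first gate that computes a spread polynomial $g$. Removing it subtracts a product $gh$ from the output. If $h$ is not spread, then a single monomial carries a constant fraction of the weight of $gh$. If $h$ is spread, then a constant fraction of that weight lies outside the Sidon set. Either way $gh$ has little weight, so there must be many gates.

The second case rests on exchanging the factors of two random monomials, a step that also appears in~\cite{Srinivasan}. The resulting inequality is in the spirit of the corruption bounds that Chattopadhyay, Datta and Mukhopadhyay~\cite{CDM} applied to monotone circuits.

\section{Defining the hard polynomial}

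\paragraph{Notation.} Let $\N=\{0,1,2,\ldots\}$. For $u\in\N^n$, we write $x^u$ for $\prod_{i\in[n]} x_i^{u_i}$, and $\coeff(x^u,f)$ for the coefficient of $x^u$ in a polynomial $f$.

We assume throughout that $n = 7m\ell$, where $m = 2^\ell$ and $\ell\geq 1$. This is no loss of generality: consecutive integers of this form differ by a factor of at most $4$, so for any other $n\geq 14$ we may use the polynomial for the largest such integer below $n$. (For $n<14$, let $P_n=1$.)

Cut a vector $u\in\{0,1\}^n$ into $m$ blocks of $\ell$ bits followed by $2m$ blocks of $3\ell$ bits. Read in binary, these blocks give integers $0\leq a_0,\ldots,a_{m-1}<m$ and $0\leq b_0,\ldots,b_{2m-1}<m^3$. Define $A_u,B_u\in\Z[t]$ by
\[
A_u = \sum_{j<m} a_jt^j \qquad\text{and}\qquad B_u = \sum_{j<2m} b_jt^j,
\]
and let $D(u)$ be the sum of the squares of the coefficients of $A_u^2-B_u$. The hard polynomial is
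\begin{equation}
\label{eq:defP}
P_n(x_1,\ldots,x_n) = \sum_{u\in\{0,1\}^n} 2^{-nD(u)}\, x^u.
\end{equation}

\begin{lemma}
\label{lem:ubd}
The sequence $(P_n)$ belongs to $\MVNP$.
\end{lemma}

\begin{proof}
Each $a_j$ and $b_j$ is a linear form in the bits of $u$, with coefficients smaller than $m^3\leq n^3$. Expanding the squares, we can therefore write $-nD(u)$ as a sum of $n^{O(1)}$ terms $\pm u_{i_1}\cdots u_{i_d}$ with $d\leq 4$, where terms may be repeated. Rewrite each negative term using
\[
-u_{i_1}\cdots u_{i_d} = -1+\sum_{k=1}^d u_{i_1}\cdots u_{i_{k-1}}(1-u_{i_k}).
\]
This gives an integer $c$ and a list $T_1,\ldots,T_r$ of conjunctions of literals, with $c,r\leq n^{O(1)}$, such that
\begin{equation}
\label{eq:count}
-nD(u) = -c+|\{j\in[r] : T_j(u)=1\}| \qquad\text{for all } u\in\{0,1\}^n.
\end{equation}

Introduce a variable $y_j$ for each $T_j$. For $i\in[n]$ and $e\in\{0,1\}$, let $\mon_{i,e}$ be the product of those $y_j$ for which setting $u_i=e$ falsifies a literal of $T_j$. The polynomial
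\[
Q_n(x,y) = 2^{-c}\prod_{i\in[n]}\left(\mon_{i,0}+x_i\,\mon_{i,1}\right) = 2^{-c}\sum_{u\in\{0,1\}^n} x^u\prod_{i\in[n]}\mon_{i,u_i}
\]
has a monotone formula of polynomial size, and polynomially bounded degree. The variable $y_j$ is missing from the monomial $\prod_i\mon_{i,u_i}$ exactly when $T_j(u)=1$. So the sum of this monomial over $y\in\{0,1\}^r$ is $2^{|\{j\,:\,T_j(u)=1\}|}$. By (\ref{eq:count}), we get $\sum_{y\in\{0,1\}^r} Q_n(x,y)=P_n(x)$.
\end{proof}

The monomials of $P_n$ with coefficient $1$ are indexed by the set
\[
\mc{S}_n = \{u\in\{0,1\}^n : B_u = A_u^2\}.
\]

\begin{lemma}
\label{lem:sidon}
The set $\mc{S}_n$ is a Sidon set of size $2^{n/7}$.
\end{lemma}

\begin{proof}
The polynomial $A_u^2$ has degree less than $2m$, and its coefficients are non-negative integers less than $m^3$. Hence each of the $2^{m\ell}=2^{n/7}$ choices of $A_u$ comes from exactly one $u\in\mc{S}_n$.

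Suppose that $u+v=u'+v'$ with $u,v,u',v'\in\mc{S}_n$. Since $A_u$ and $B_u$ depend linearly on $u$, we have
\[
A_u+A_v = A_{u'}+A_{v'} \qquad\text{and}\qquad A_u^2+A_v^2 = A_{u'}^2+A_{v'}^2.
\]
Twice the second equation minus the square of the first gives $(A_u-A_v)^2=(A_{u'}-A_{v'})^2$. As $\Z[t]$ is an integral domain, $A_u-A_v=\pm(A_{u'}-A_{v'})$. Adding the first equation shows that $A_u\in\{A_{u'},A_{v'}\}$, and so $u\in\{u',v'\}$.
\end{proof}

\section{The lower bound}

Together with Lemma~\ref{lem:ubd}, the following bound proves Theorem~\ref{thm:mainintro}.

\begin{theorem}
\label{thm:lbd}
If $P_n$ has a monotone circuit of size $s$, then $s\geq 2^{n/7}/8-3$.
\end{theorem}

Fix any Sidon set $\mc{S}\subseteq\N^n$. All polynomials in this section have non-negative coefficients. For such a polynomial $f$ in $x_1,\ldots,x_n$, let $\|f\|_1$ be the sum of its coefficients, let $\|f\|_\infty$ be its largest coefficient, and let
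\[
\out(f) = \sum_{u\notin\mc{S}}\coeff(x^u,f).
\]
Note that $\|\cdot\|_1$ and $\out(\cdot)$ are additive, and that
\begin{equation}
\label{eq:norms}
\|gh\|_1=\|g\|_1\|h\|_1,\qquad \|gh\|_\infty\geq\|g\|_\infty\|h\|_\infty,\qquad \|g+h\|_\infty\geq\max(\|g\|_\infty,\|h\|_\infty).
\end{equation}
We say that $f$ is \emph{spread} if $\|f\|_1>2\|f\|_\infty$. Variables and constants (including $0$) are not spread.

Theorem~\ref{thm:lbd} will follow at once from the next lemma.

\begin{lemma}
\label{lem:main}
If $f$ has a monotone circuit of size $s$, then
\[
\|f\|_1\leq 8(s+1)\,\|f\|_\infty+16\,\out(f).
\]
\end{lemma}

We first treat a single product. This is the only place where the Sidon property is used.

\begin{lemma}
\label{lem:product}
If $g$ and $h$ are both spread, then $\|gh\|_1\leq 16\,\out(gh)$.
\end{lemma}

\begin{proof}
Independently sample exponent vectors $u,u'$ with probabilities proportional to the coefficients of $g$, and $v,v'$ with probabilities proportional to the coefficients of $h$. Each of the four vectors
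\[
u+v,\qquad u'+v',\qquad u+v',\qquad u'+v
\]
is then distributed in proportion to the coefficients of $gh$. So each lies outside $\mc{S}$ with probability $\out(gh)/\|gh\|_1$.

As $g$ and $h$ are spread, with probability at least $1/4$ we have both $u\neq u'$ and $v\neq v'$. In this event, the first two vectors have the same sum as the last two, while the first differs from each of the last two. Since $\mc{S}$ is a Sidon set, one of the four must lie outside $\mc{S}$. The union bound now gives $1/4\leq 4\,\out(gh)/\|gh\|_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $s$. If $f$ is not spread, there is nothing to prove; this covers the case $s=0$. Otherwise, take the first gate in a topological order of the circuit that computes a spread polynomial, and call this polynomial $g$. Its inputs $g_1,g_2$ are not spread. Thus $\|g\|_1\leq 2\|g_1\|_\infty+2\|g_2\|_\infty$ if $g=g_1+g_2$, and $\|g\|_1\leq 4\|g_1\|_\infty\|g_2\|_\infty$ if $g=g_1g_2$. In both cases, (\ref{eq:norms}) gives
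\begin{equation}
\label{eq:g}
\|g\|_1\leq 4\|g\|_\infty.
\end{equation}

Replace this gate by a new variable $z$. The circuit now has $s-1$ gates and computes a polynomial $f_0(x)+z\cdot H(x,z)$, where $f_0$ and $H$ have non-negative coefficients. Setting $z=0$ shows that $f_0$ has a monotone circuit of size $s-1$. Setting $z=g$ shows that
\[
f=f_0+gh,\qquad\text{where } h=H(x,g(x)).
\]

If $h$ is spread, then $\|gh\|_1\leq 16\,\out(gh)$ by Lemma~\ref{lem:product}. If $h$ is not spread, then (\ref{eq:g}) and (\ref{eq:norms}) give $\|gh\|_1\leq 8\|g\|_\infty\|h\|_\infty\leq 8\|gh\|_\infty\leq 8\|f\|_\infty$. So in either case,
\[
\|gh\|_1\leq 8\,\|f\|_\infty+16\,\out(gh).
\]
The induction hypothesis and the inequality $\|f_0\|_\infty\leq\|f\|_\infty$ give
\[
\|f_0\|_1\leq 8s\,\|f\|_\infty+16\,\out(f_0).
\]
The sum of the last two inequalities is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbd}]
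Take $\mc{S}=\mc{S}_n$, which is a Sidon set by Lemma~\ref{lem:sidon}. For $u\in\mc{S}_n$ we have $D(u)=0$, and for every other $u\in\{0,1\}^n$ we have $D(u)\geq 1$. By (\ref{eq:defP}),
\[
\|P_n\|_1\geq|\mc{S}_n|=2^{n/7},\qquad \|P_n\|_\infty=1,\qquad \out(P_n)\leq 2^n\cdot 2^{-n}=1.
\]
Lemma~\ref{lem:main} therefore gives $2^{n/7}\leq 8(s+1)+16$.
\end{proof}

\end{document}
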